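\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\doct}{\textsc{DOCT}}
\newcommand{\bcsp}{\textsc{BCSP}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of the W[1]-Hardness of\\ Directed Odd Cycle Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Directed Odd Cycle Transversal} (\doct) asks whether all directed cycles of odd length in a digraph can be destroyed by deleting at most $k$ vertices. Lokshtanov, Ramanujan, Saurabh and Zehavi proved that \doct\ is W[1]-hard when parameterized by $k$, and that it cannot be solved in time $f(k)n^{o(k/\log k)}$ under the Exponential Time Hypothesis. We give a short, self-contained proof of their theorem. It replaces their system of clock gadgets by one cycle with chords, and turns a binary constraint satisfaction instance with $m$ constraints into an instance of \doct\ with $k=11m$. The same reduction yields their parameterized inapproximability result, without the use of expanders.
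\end{abstract}

\section{Introduction}

A set of vertices of a digraph $D$ is a \emph{directed odd cycle transversal} if it meets every directed cycle of odd length. Given $D$ and an integer $k$, \textsc{Directed Odd Cycle Transversal} (\doct) asks for such a set with at most $k$ vertices. Two of its special cases are landmarks of parameterized complexity: \textsc{Odd Cycle Transversal} in undirected graphs, shown to be fixed-parameter tractable (FPT) by Reed, Smith and Vetta~\cite{RSV}, and \textsc{Directed Feedback Vertex Set}, shown to be FPT by Chen et al.~\cite{CLLOR}. Whether their common generalization is FPT was asked in 2007. Ten years later, Lokshtanov, Ramanujan, Saurabh and Zehavi~\cite{LRSZ} gave a negative answer, together with a lower bound under the Exponential Time Hypothesis (ETH).

\begin{theorem}[\cite{LRSZ}]\label{thm:main}
Parameterized by $k$, \doct\ is \textup{W[1]}-hard. Moreover, if ETH holds, then for no function $f$ can \doct\ be solved on $n$-vertex digraphs in time $f(k)n^{o(k/\log k)}$.
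\end{theorem}

They also gave an FPT $2$-approximation algorithm, and recent work shows that the arc-deletion version is FPT on Eulerian digraphs~\cite{BJORS,GSS}. We know of no proof of Theorem~\ref{thm:main} other than the original one. In the arXiv version of~\cite{LRSZ}, that proof builds four gadgets (a forward clock, a reverse clock, a double clock and a synchronizer), lists the odd cycles of each, and takes some thirty lemmas and observations.

This paper gives a much shorter proof. It has two gadgets, needs no classification of odd cycles, and uses no undeletable vertices. Its only external ingredient is the hardness of \textsc{Binary Constraint Satisfaction} (\bcsp), which is the source problem of~\cite{LRSZ} in different notation.

Two preprints of October 2026 report that ETH is false; see Molter~\cite{Molter} for an account. If they are correct, the second sentence of Theorem~\ref{thm:main} holds vacuously. What we prove, however, is an unconditional polynomial-time reduction with a linear parameter (Corollary~\ref{cor:reduction}). It transfers the $n^{o(m/\log m)}$ lower bound from \bcsp\ to \doct\ under any hypothesis that supplies that bound.

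The reduction also preserves gaps, whatever the degrees of the constraint graph. Hence a second theorem of~\cite{LRSZ} follows in a few lines, where the original proof first reduces the degrees by means of expanders. The Parameterized Inapproximability Hypothesis (PIH) is recalled in Section~\ref{sec:inapprox}.

\begin{theorem}[\cite{LRSZ}]\label{thm:inapprox}
If PIH holds and $\mathrm{FPT}\neq\mathrm{W}[1]$, then for some $\delta>0$ there is no FPT $(1+\delta)$-approximation algorithm for \doct.
\end{theorem}

\subsection*{Our Methods}

\noindent\textbf{Choosing a value.}
A variable with domain $\{1,\dots,n\}$ is represented by a \emph{ring}: a bidirected cycle on $5n$ vertices in which every $n$ consecutive vertices are closed into an odd cycle by a chord. Five deletions suffice only if they are evenly spaced, so they select a residue $\alpha$ modulo $n$. A cyclic gadget that forces evenly spaced deletions was used by Osipov, Pilipczuk and Wahlstr\"om~\cite{OPW} for \textsc{Directed Symmetric Multicut}.

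The new point is the orientation of the chords. Three fifths of them point forward and the rest point backward. Whichever $\alpha$ is selected, the five surviving segments then fall into three levels, with no arc going down a level. This three-level structure is what the double clock of~\cite{LRSZ} was built to provide.

\myparagraph{Checking a constraint.}
A constraint is represented by a grid whose vertices are the allowed pairs. Its rows are attached to one ring and its columns to another. If the rings select $\alpha$ and $\beta$, then row $\alpha$ and column $\beta$ each close an odd cycle. One further deletion destroys both cycles exactly when $(\alpha,\beta)$ is allowed. This grid is due to Pilipczuk and Wahlstr\"om~\cite{PW}, as is the idea of weighting a variable gadget by its degree. The placement of the odd arcs in the grid, its division into levels, and the use of labels and weights follow~\cite{LRSZ}.

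\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$ and refer to~\cite{Book} for the basics of parameterized complexity. In a digraph, paths, cycles and walks are always directed. We use the standard fact that a closed walk of odd length contains a cycle of odd length. We shorten ``directed odd cycle transversal'' to \emph{transversal}, and write $\opt(D)$ for the minimum size of a transversal of $D$.

\myparagraph{Constraint Satisfaction.}
An instance of \bcsp\ consists of a simple graph $G$ with $m$ edges, an integer $n$, and an $n\times n$ table describing a relation $R_e\subseteq[n]\times[n]$ for each edge $e=uv$. The order of $u$ and $v$ is fixed once for each edge. An \emph{assignment} $\varphi:V(G)\to[n]$ \emph{satisfies} $e=uv$ if $(\varphi(u),\varphi(v))\in R_e$, and \emph{violates} $e$ otherwise. The instance is \emph{satisfiable} if some assignment satisfies every edge. By dropping isolated vertices and adding unused values, we may assume that $G$ has no isolated vertices and that $n\ge3$.

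\begin{proposition}[{see \cite[Corollary 6.3]{Marx}}]\label{prop:source}
\bcsp\ is \textup{W[1]}-hard when parameterized by $m$. If ETH holds, then for no function $f$ can it be solved in time $f(m)n^{o(m/\log m)}$.
\end{proposition}

The first statement holds because \textsc{Clique} is the case in which $G$ is complete and every $R_e$ is the adjacency relation of the input graph. Marx states the second for \textsc{Partitioned Subgraph Isomorphism}. There one is given a pattern $G$, a graph $H$ on $[n]$ and a coloring $col:[n]\to V(G)$, and seeks a copy of $G$ in $H$ in which each $v$ is represented by a vertex of color $v$. Once isolated vertices of $G$ are handled, this is \bcsp\ with $R_{uv}=\{(a,b): ab\in E(H),\ col(a)=u,\ col(b)=v\}$.

\section{W[1]-Hardness}

In this section we prove Theorem~\ref{thm:main}. We first allow labels and weights, then describe the two gadgets, and finally assemble and verify the reduction.

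\subsection{Annotations}

An \emph{annotated digraph} is a loopless digraph, possibly with parallel arcs, in which each arc is labeled \emph{even} or \emph{odd} and each vertex $x$ has a positive integer weight $w(x)$. Here a cycle is called odd if it has an odd number of odd arcs, and $\opt(D)$ is the minimum weight of a vertex set meeting all odd cycles.

\begin{lemma}\label{lem:annotate}
Given an annotated digraph $D$, one can construct an ordinary digraph $D'$ with $\opt(D')=\opt(D)$, in time polynomial in the size of $D$ and its largest weight.
\end{lemma}

\begin{proof}
Subdivide each even arc $(x,y)$ by a new vertex of weight $w(x)$. The odd cycles become exactly the cycles of odd length, so we may forget the labels and merge parallel arcs. Every cycle through the new vertex contains $x$, so a transversal can use $x$ in its place. Thus the optimum is unchanged.

Next, replace each vertex $x$ by $w(x)$ copies, and each arc $(x,y)$ by all arcs from a copy of $x$ to a copy of $y$. Call the result $D'$. If $X$ is a transversal before this step, then the $w(X)$ copies of its vertices form a transversal of $D'$, since an odd cycle avoiding them would project to an odd closed walk avoiding $X$. Conversely, let $X'$ be a transversal of $D'$, and let $X$ consist of the vertices all of whose copies lie in $X'$. Then $w(X)\le|X'|$. Every cycle avoiding $X$ lifts to a cycle of the same length avoiding $X'$, so $X$ is a transversal.
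\end{proof}

To show that no odd cycle is left, we give each vertex a nonzero integer. Its absolute value is a level and its sign is a color.

\begin{definition}
Let $D$ be an annotated digraph and $\lambda:V(D)\to\mathbb Z\setminus\{0\}$. We say that $\lambda$ \emph{respects} an arc $(x,y)$ if one of the following holds:
\begin{itemize}
\item $|\lambda(x)|<|\lambda(y)|$;
\item the arc is even and $\lambda(y)=\lambda(x)$;
\item the arc is odd and $\lambda(y)=-\lambda(x)$.
\end{itemize}
If $\lambda$ respects every arc, it is a \emph{certificate} for $D$.
\end{definition}

\begin{observation}\label{obs:certificate}
An annotated digraph with a certificate has no odd cycle.
\end{observation}

\begin{proof}
Along a cycle $|\lambda|$ never decreases, so it is constant. The sign of $\lambda$ therefore changes exactly at the odd arcs of the cycle, and it changes an even number of times.
\end{proof}

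\subsection{The Ring Gadget}

\noindent\textbf{Structure.}
A \emph{ring} $C$ has vertices $c_1,\dots,c_{5n}$, with indices read modulo $5n$. For each $p\in[5n]$ it has
\begin{itemize}
\item two even \emph{rim arcs}, $(c_p,c_{p+1})$ and $(c_{p+1},c_p)$;
\item one odd \emph{chord}, which is $(c_p,c_{p+n-1})$ if $p\le3n$, and $(c_{p+n-1},c_p)$ if $p>3n$.
\end{itemize}
For each $a\in[n]$ we name a set and two \emph{ports}:
\[
X_a=\{c_a,c_{a+n},c_{a+2n},c_{a+3n},c_{a+4n}\},\qquad s_a=c_{a+n+1},\qquad t_a=c_{a+2n-1}.
\]
The rim path $t_a,c_{a+2n-2},\dots,s_a$ is denoted by $P_a$. Its indices lie strictly between $a+n$ and $a+2n$, so $P_a$ avoids $X_a$.

\myparagraph{Properties.}
The first lemma says that a cheapest transversal selects a value. The second describes what remains of the ring afterwards.

\begin{lemma}\label{lem:ringcut}
Every transversal $X$ of $C$ has at least five vertices. If it has exactly five, then $X=X_\alpha$ for some $\alpha\in[n]$.
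\end{lemma}

\begin{proof}
Any $n$ consecutive vertices form an odd cycle, consisting of one chord and a rim path. Hence $X$ is nonempty, and the distance around the ring from each vertex of $X$ to the next is at most $n$. These distances sum to $5n$. So there are at least five of them, and if there are exactly five, all equal $n$.
\end{proof}

\begin{lemma}\label{lem:ringcert}
For each $\alpha\in[n]$, the digraph $C-X_\alpha$ has a certificate $\lambda_\alpha$ whose values on the ports outside $X_\alpha$ are
\[
\lambda_\alpha(s_a)=\begin{cases}1&\text{if }a<\alpha,\\3&\text{if }a\ge\alpha,\end{cases}
\qquad\qquad
\lambda_\alpha(t_a)=\begin{cases}3&\text{if }a\le\alpha,\\5&\text{if }a>\alpha.\end{cases}
\]
\end{lemma}

\begin{proof}
Deleting $X_\alpha$ leaves the five segments $I_j=\{c_p:\alpha+jn<p<\alpha+(j+1)n\}$, for $j=0,\dots,4$. Let $\lambda_\alpha$ be constant on each of them:
\[
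\begin{array}{c|ccccc}
\text{segment}&I_0&I_1&I_2&I_3&I_4\\\hline
\lambda_\alpha&1&3&5&-5&-1
\end{array}
\]
A surviving rim arc stays inside a segment, so it is respected. Consider a surviving chord between $c_p\in I_j$ and $c_{p+n-1}$, where $p\in[5n]$. It passes over exactly one vertex of $X_\alpha$, so $c_{p+n-1}\in I_{j+1}$, where $I_5=I_0$.
\begin{itemize}
\item If $j\in\{0,1\}$, then $p<\alpha+2n\le3n$. The chord leaves $c_p$, and goes from value $1$ to $3$ or from $3$ to $5$.
\item If $j=3$, then $p>3n$. The chord enters $c_p$, and goes from value $-1$ to $-5$.
\item If $j\in\{2,4\}$, then the two ends have opposite values, and the direction does not matter.
\end{itemize}
In each case the chord is respected.

Finally, the index of $s_a$ lies in $[\alpha,\alpha+n]$ if $a<\alpha$, and in $[\alpha+n,\alpha+2n]$ otherwise. The index of $t_a$ lies in $[\alpha+n,\alpha+2n]$ if $a\le\alpha$, and in $[\alpha+2n,\alpha+3n]$ otherwise. This gives the stated values.
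\end{proof}

\subsection{The Synchronization Gadget}

\noindent\textbf{Structure.}
Let $C$ and $C'$ be disjoint rings, with primes marking the objects of $C'$, and let $R\subseteq[n]\times[n]$. The \emph{$R$-grid} from $C$ to $C'$ consists of a new vertex $g_{a,b}$ for each $(a,b)\in R$, and the following paths of new arcs.
\begin{itemize}
\item For each $a\in[n]$, \emph{row $a$} starts at $s_a$, visits the existing vertices $g_{a,b}$ in increasing order of $b$, and ends at $t_a$. Its \emph{first} arc is odd and its other arcs are even.
\item For each $b\in[n]$, \emph{column $b$} starts at $s'_b$, visits the existing vertices $g_{a,b}$ in increasing order of $a$, and ends at $t'_b$. Its \emph{last} arc is odd and its other arcs are even.
\end{itemize}
A row or column with no vertex $g_{a,b}$ is a single odd arc. Let $F$ denote the union of the two rings and the grid.

\myparagraph{Properties.}
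As with the ring, we prove one statement about the deletions that are necessary and one about the deletions that suffice.

\begin{observation}\label{obs:gridcut}
Let $X$ be a transversal of $F$. If $X\cap V(C)=X_\alpha$, then $X$ contains a vertex of the form $g_{\alpha,b}$. If $X\cap V(C')=X'_\beta$, then $X$ contains a vertex of the form $g_{a,\beta}$.
\end{observation}

\begin{proof}
Row $\alpha$ followed by $P_\alpha$ is a cycle with exactly one odd arc, and $P_\alpha$ avoids $X_\alpha$. The same applies to column $\beta$ and $P'_\beta$.
\end{proof}

\begin{lemma}\label{lem:gridcert}
If $(\alpha,\beta)\in R$, then $\lambda_\alpha$ on $C-X_\alpha$ and $\lambda'_\beta$ on $C'-X'_\beta$ extend to a certificate for $F-(X_\alpha\cup X'_\beta\cup\{g_{\alpha,\beta}\})$.
\end{lemma}

\begin{proof}
Give $g_{a,b}$ the value shown in the central $3\times3$ block of the table below, where $\times$ marks the deleted vertex. The border shows the values of the ports that survive, taken from Lemma~\ref{lem:ringcert}.
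\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|ccc|c}
 &s_a&b<\beta&b=\beta&b>\beta&t_a\\
s'_b& &1&3&3& \\\hline
a<\alpha&1&2&3&3&3\\
a=\alpha&3&-3&\times&3&3\\
a>\alpha&3&-3&-3&4&5\\\hline
t'_b& &3&3&5&
\end{array}
\]
A row of the grid reads one of the three central rows of the table from left to right, and a column reads one of the three central columns from top to bottom. Entries of the central block may be repeated or skipped, except that row $\alpha$ and column $\beta$ both pass through $\times$. Thus no surviving arc jumps over $\times$.

The absolute value never decreases along a row or column, so it remains to check the signs on surviving arcs whose ends have equal absolute value. In a row, the first arc, if it is of this kind, goes from $3$ to $-3$, and all later arcs of this kind join equal values. In a column, the last arc, if it is of this kind, goes from $-3$ to $3$, and all earlier arcs of this kind join equal values. So the sign changes precisely on the odd arcs, as required.
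\end{proof}

\subsection{Reduction}

Given an instance of \bcsp, we construct an annotated digraph $D$ as follows.
\begin{itemize}
\item For each $v\in V(G)$, take a ring $C^v$, and give each of its vertices weight $\deg_G(v)$.
\item For each edge $e=uv$, add an $R_e$-grid from $C^u$ to $C^v$. Call its set of new vertices $\Gamma^e$, and give each of them weight $1$.
\end{itemize}
The budget is $k=11m$. The digraph $D$ has $O(mn^2)$ vertices and arcs, and its weights are at most $m$.

For a set $X\subseteq V(D)$, write $x_v=|X\cap V(C^v)|$ and $x_e=|X\cap\Gamma^e|$. The weights are chosen so that
\begin{equation}\label{eq:weight}
w(X)=\sum_{e=uv\in E(G)}(x_u+x_v+x_e).
\end{equation}

\subsection{Correctness}

\begin{lemma}\label{lem:forward}
If the \bcsp\ instance is satisfiable, then $\opt(D)\le11m$.
\end{lemma}

\begin{proof}
Let $\varphi$ satisfy every edge. Let $X$ consist of the set $X_{\varphi(v)}$ of each ring $C^v$, and the vertex $g_{\varphi(u),\varphi(v)}$ of each $\Gamma^{uv}$. By~\eqref{eq:weight}, $w(X)=(5+5+1)m$. Use the certificate $\lambda_{\varphi(v)}$ on what remains of each ring $C^v$, and extend it over each grid by Lemma~\ref{lem:gridcert}. These extensions do not conflict, because the sets $\Gamma^e$ are disjoint. Every arc belongs to a ring or a grid, so we obtain a certificate for $D-X$. By Observation~\ref{obs:certificate}, $X$ is a transversal.
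\end{proof}

We prove the converse in a quantitative form, which also serves for Theorem~\ref{thm:inapprox}.

\begin{lemma}\label{lem:reverse}
If $X$ is a transversal of $D$, then some assignment violates at most $w(X)-11m$ edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ringcut}, $x_v\ge5$ for every $v$. If $x_v=5$, then $X$ meets $C^v$ in a set $X_\alpha$, and we put $\varphi(v)=\alpha$. Define $\varphi$ arbitrarily on the other vertices. By~\eqref{eq:weight}, it suffices to show that each edge $e=uv$ has $x_u+x_v+x_e\ge11$, with equality only if $\varphi$ satisfies $e$.

If $x_u\ge6$ and $x_v\ge6$, the sum is at least $12$. Otherwise one of $x_u,x_v$ equals $5$, so $x_e\ge1$ by Observation~\ref{obs:gridcut}. The sum is then at least $11$, and equality forces $x_u=x_v=5$ and $x_e=1$. In that case Observation~\ref{obs:gridcut} places the single vertex of $X\cap\Gamma^e$ both in row $\varphi(u)$ and in column $\varphi(v)$. So $g_{\varphi(u),\varphi(v)}$ exists, which means that $(\varphi(u),\varphi(v))\in R_e$.
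\end{proof}

Combining Lemmas~\ref{lem:annotate}, \ref{lem:forward} and~\ref{lem:reverse} gives the following.

\begin{corollary}\label{cor:reduction}
From a \bcsp\ instance with $m$ edges one can construct, in time $(mn)^{O(1)}$, an ordinary digraph $D'$ with the following properties.
\begin{itemize}
\item If the instance is satisfiable, then $\opt(D')\le11m$.
\item If every assignment violates at least $r$ edges, then $\opt(D')\ge11m+r$.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:reduction} with $r=1$, the \bcsp\ instance is satisfiable if and only if $(D',11m)$ is a yes-instance of \doct. This is a parameterized reduction, so \doct\ is W[1]-hard by Proposition~\ref{prop:source}. The digraph $D'$ has $N=(mn)^{O(1)}$ vertices and $k=11m$. Hence an algorithm for \doct\ with running time $f(k)N^{o(k/\log k)}$ would solve \bcsp\ in time $f'(m)n^{o(m/\log m)}$ for some function $f'$. By Proposition~\ref{prop:source}, this contradicts ETH.
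\end{proof}

\section{Parameterized Inapproximability}\label{sec:inapprox}

The hypothesis PIH, formulated in~\cite{LRSZ}, states that for some $\epsilon>0$ the following promise problem is W[1]-hard when parameterized by $|V(G)|$: distinguish satisfiable \bcsp\ instances from those in which every assignment violates at least $\epsilon m$ edges. A \emph{$\rho$-approximation algorithm} for \doct\ takes $(D,k)$, and either returns a transversal of size at most $\rho k$ or correctly reports that $\opt(D)>k$.

\begin{proof}[Proof of Theorem~\ref{thm:inapprox}]
Take $\epsilon$ from PIH and put $\delta=\epsilon/12$. Apply Corollary~\ref{cor:reduction} to an instance of the promise problem, with $k=11m\le11|V(G)|^2$. In the satisfiable case $\opt(D')\le k$. In the other case $\opt(D')\ge(11+\epsilon)m>(1+\delta)k$. An FPT $(1+\delta)$-approximation algorithm would tell the two cases apart, which would imply $\mathrm{FPT}=\mathrm{W}[1]$.
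\end{proof}

\section{Conclusion}

The two hardness theorems of~\cite{LRSZ} both follow from one reduction made of rings and grids. Their $2$-approximation algorithm is a separate result, which we have not revisited. We close with two questions.
\begin{itemize}
\item The instances of~\cite{LRSZ} have a feature beyond Theorem~\ref{thm:main} that ours lack: three undeletable vertices meet all of their odd cycles. Can this be obtained from the ring without lengthening the proof?
\item Since $\epsilon\le1$, Corollary~\ref{cor:reduction} as it stands cannot exclude ratios above $12/11$. Can a variant of the ring bring the lower bound close to the known ratio of $2$?
\end{itemize}

\end{document}
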